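# A short proof of the analyticity of CR maps into spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mir proved that a CR map of class $C^{N'-N+1}$ from a connected, minimal, somewhere strongly pseudoconvex real-analytic hypersurface of $\mathbb C^N$ into the unit sphere of $\mathbb C^{N'}$ extends holomorphically at every point. We give a short proof that quotes only the one-sided extension of CR functions and Levi's theorem on Hartogs figures. One matrix formula shows that the map is meromorphic, and Leibniz' rule shows that it has no poles. With one further estimate, the proof needs only $\lceil (N'-N)/2\rceil+1$ derivatives.

## 1. Introduction

Let $S$ be the unit sphere of $\mathbb C^{N'}$.

**Theorem 1** (Mir [M]). *Let $N'>N\ge2$. Let $M\subset\mathbb C^N$ be a connected real-analytic hypersurface that contains no complex hypersurface and has a strongly pseudoconvex point. Then every CR map $f\colon M\to S$ of class $C^{N'-N+1}$ extends holomorphically to a neighborhood of $M$.*

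### Previous results

For strongly pseudoconvex $M$, Forstnerič [F], generalizing a result of Webster, proved analyticity on a dense open subset. Baouendi, Huang and Rothschild [BHR] obtained analyticity everywhere when $N'=N+1$ and $M$ is algebraic of D'Angelo finite type, with smoothness depending on the type. See [M] for further history.

Mir's proof of Theorem 1 has four ingredients:

- (a) pseudoconvexity and Hopf lemma arguments, which show that $f$ is generically an immersion;
- (b) the theorem of Meylan, Mir and Zaitsev [MMZ, Theorem 2.6] on meromorphic extension of CR ratios;
- (c) an elimination of the components of $f$ one at a time, with nested cases and repeated use of (b);
- (d) Chiappari's theorem [C] on removal of poles, which extends [CS].

Later, Mir and Zaitsev [MZ] proved that holomorphic germs of maps into spheres continue meromorphically to a neighborhood of uniform size. Together with [F] and (d), this offers another route. It requires iterated Segre maps and a singular implicit function theorem.

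### What is new

Our proof uses none of (a)–(d), and no theorem on generic analyticity. Ingredient (a) is replaced by the identity (4). Ingredients (b) and (c) are replaced by formula (6), which recovers all components of $f$ at once, and by Levi's theorem. Ingredient (d) is replaced by Lemma 3, which we prove by a short induction.

The proof also shows that the smoothness assumption of Theorem 1 is not optimal when $N'-N\ge2$. The question of optimality is raised in [M], and the following result is new to my knowledge.

**Theorem 2.** *Let $M\subset\mathbb C^N$, $N\ge 2$, be a connected real-analytic hypersurface containing no complex hypersurface, and let $\ell\ge1$ be the maximal rank of its Levi form. Let $s\ge2$ be an integer with $2s-1\ge N'-\ell$. Then every CR map $f\colon M\to S$ of class $C^s$ extends holomorphically to a neighborhood of $M$. In particular, $C^{\lceil (N'-N)/2\rceil+1}$ suffices in Theorem 1.*

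Theorem 2 is proved in Section 5, which is not needed for Theorem 1.

### Borrowed ideas

Reflection in parallel complex lines is due to Lewy [Lw] and Pinchuk [P]. Families of affine spaces attached to $f$ were used by Forstnerič [F]. The linear algebra in Step 2 is related to arguments in [BX], [LM] and [MZ]. Combining reflection with meromorphic extension goes back to Pinchuk; see [CPS]. Section 5 rests on Stein's observation [St] that holomorphic functions are twice as smooth in complex tangential directions.

### Quoted results

Beyond elementary facts, we use two classical theorems.

**(T) One-sided extension** ([BT], [T]; see [BER, Chapters VII–VIII]). *If a real-analytic hypersurface $M$ contains no complex hypersurface through $p$, then every CR map $M\to\mathbb C^{N'}$ of class $C^s$ extends near $p$ to a map that is holomorphic on one side of $M$ and $C^s$ up to $M$.*

**(L) Levi's theorem** ([Lv]; see [Si, Chapter 1]). *Let $D\subset\mathbb C$ be a disc and $K\subset D$ a closed concentric disc. Let $G\subset\mathbb C^{N-1}$ be a domain and $G_0\subset G$ a nonempty open set. Every meromorphic function on $((D\setminus K)\times G)\cup(D\times G_0)$ extends meromorphically to $D\times G$.*

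## 2. Notation

Vectors are columns, $B^*$ is the conjugate transpose of $B$, and $\langle u,v\rangle=v^*u$.

Open pieces of $M$ are uniqueness sets for holomorphic functions, so local extensions of $f$ glue. We therefore work near one point. Put $n=N-1$ and choose affine coordinates $Z=(z,w)\in\mathbb C^n\times\mathbb C$ centered at that point, such that $M$ is the zero set of
$$\rho=\operatorname{Im}w-\varphi(z,\bar z,\operatorname{Re}w),\qquad \varphi(0)=0,\quad d\varphi(0)=0 .$$
Any complex line transversal to $M$ at $0$ can serve as the $w$-axis.

The map $(z,t)\mapsto(z,t+i\varphi(z,\bar z,t))$, with $t\in\mathbb C$, is a real-analytic diffeomorphism near $0$ and is holomorphic in $t$. Let $U$ be the image of a small polydisc, and write $M$ for $M\cap U=\{\operatorname{Im}t=0\}$. The two sides $U^\pm=\{\pm\operatorname{Im}t>0\}$ are connected. The reflection $\sigma\colon(z,t)\mapsto(z,\bar t)$ exchanges them and fixes $M$ pointwise. Put
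$$u^\sigma=\overline{u\circ\sigma}.$$
Then $u^\sigma=\bar u$ on $M$, and $u^\sigma$ is holomorphic in $w$ whenever $u$ is.

In particular, $\theta=w^\sigma$ is a convergent power series $\theta(z,\bar z,w)$. We have $\theta_w\neq0$ and $M=\{\bar w=\theta\}$. Define on $U$ the vector fields
$$L_j=\partial_{z_j}+a_j\partial_w,\qquad a_j=-\theta_{z_j}/\theta_w,\qquad 1\le j\le n .$$
Their coefficients are holomorphic in $w$. They annihilate $\theta-\bar w$, so they form a basis of the $(1,0)$ fields tangent to $M$. They commute, since their brackets are multiples of $\partial_w$ that annihilate $\theta$. We write $L^\alpha=L_1^{\alpha_1}\cdots L_n^{\alpha_n}$.

The covectors annihilating $L_1,\dots,L_n,\partial_{\bar w}$ are spanned by the differentials of $\bar z_j=z_j^\sigma$ and $\theta=w^\sigma$. Hence, for smooth $u$,
$$u^\sigma\text{ is holomorphic}\iff L_1u=\dots=L_nu=\partial_{\bar w}u=0. \tag{1}$$

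## 3. Three lemmas

**Lemma 1.** *If $M$ contains no complex hypersurface through $0$, then one of the sides $U^\pm$ has the property that every meromorphic function on it extends meromorphically to a neighborhood of $0$.*

This is the known meromorphic form of Trépreau's theorem. The Appendix deduces it from (L) by constructing a Hartogs figure.

**Lemma 2.** *Let $X$ be a domain in $\mathbb C^N$ (respectively, in $M$), and let $u,v$ be real-analytic on $X$. Suppose that $u/v$ is holomorphic (respectively, CR) on some nonempty open subset of $\{v\ne0\}$. Then near every point of $X$ there are holomorphic functions $u_0$ and $v_0\not\equiv0$ with $uv_0=vu_0$ on $X$.*

*Proof.* Let $\chi=\bar Z$ in the first case and $\chi=\bar z$ in the second. Then $(Z,\chi)$ embeds $X$ as a maximally totally real, real-analytic submanifold. So $u$ and $v$ are locally holomorphic functions of $(Z,\chi)$, in a unique way. The Cauchy–Riemann operators of $X$ act on them as $\partial_{\chi_j}$.

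The equations $v\,\partial_{\chi_j}u=u\,\partial_{\chi_j}v$ hold on an open subset of $X$, hence everywhere by analyticity. Thus $u(Z,\chi)/v(Z,\chi)$ does not depend on $\chi$. Fix $\chi_0$ with $v(\cdot,\chi_0)\not\equiv0$, and take $u_0=u(\cdot,\chi_0)$ and $v_0=v(\cdot,\chi_0)$. ∎

**Lemma 3.** *Let $A$ and $q\not\equiv0$ be holomorphic near $0$, with values in $\mathbb C^{N'}$ and $\mathbb C$ respectively. If $|A|=|q|$ on $M$, then $F=A/q$ extends holomorphically to a neighborhood of $0$.*

*Proof.* Choose the $w$-axis and a small $\varepsilon>0$ so that $q(0,w)\ne0$ for $0<|w|\le\varepsilon$. The functions
$$F_\alpha(w)=\partial_z^\alpha F(0,w)$$
are meromorphic for $|w|\le\varepsilon$, with $0$ as their only possible pole. We show by induction on $|\alpha|$ that there is no pole. It suffices to show that $F_\alpha$ stays bounded as $w\to0$ along the curve $\gamma=M\cap\{z=0\}$. For $\alpha=0$ this holds because $|F|=1$ on $\gamma\setminus\{0\}$.

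Let $\alpha\ne0$. Call an expression *lower* if it is a finite linear combination, with coefficients smooth near $0$, of derivatives $\partial_w^\nu\partial_z^\mu F$ with $|\mu|<|\alpha|$. On the $w$-axis these derivatives equal $F_\mu^{(\nu)}$, which have no pole by induction. So lower expressions are bounded on $\gamma$ near $0$.

The difference $L^\alpha F-\partial_z^\alpha F$ is lower. Since the $\bar L_j$ annihilate holomorphic functions, $\bar L^\beta L^\alpha F$ is lower for $\beta\ne0$. On $M\setminus\{q=0\}$, apply $\bar L^\alpha L^\alpha$ to $\langle F,F\rangle=1$. Leibniz' rule gives
$$|L^\alpha F|^2=-\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\big\langle\bar L^\beta L^\alpha F,\;L^{\alpha-\beta}F\big\rangle. \tag{2}$$
Every factor on the right is lower. Hence $L^\alpha F$, and therefore $F_\alpha$, is bounded on $\gamma$ near $0$. This completes the induction.

Choose a small $\delta>0$ such that $q\neq0$ on $\{\max|z_j|\le\delta,\ |w|=\varepsilon\}$. Cauchy's estimates give $|F_\alpha(w)|\le C\alpha!\,\delta^{-|\alpha|}$ for $|w|=\varepsilon$. By the maximum principle the same bound holds for $|w|\le\varepsilon$. So $\sum_\alpha F_\alpha(w)z^\alpha/\alpha!$ converges near $0$ and extends $F$. ∎

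## 4. Proof of Theorem 1

Put $\ell=N-1$ and $k=N'-N+1$. By (T), after shrinking $U$ and possibly replacing $w$ by $-w$, the map $f$ is holomorphic on $U^+$ and $C^k$ up to $M$. Applying $L^\alpha$ to $\langle f,f\rangle=1$ on $M$, we obtain:
$$\text{for }1\le|\alpha|\le k,\quad L^\alpha f\text{ is continuous up to }M\text{ and }\langle L^\alpha f,f\rangle=0\text{ on }M. \tag{3}$$
By connectedness and analyticity, the Levi form has rank $\ell$ on a dense open subset of $M$. From here on, the only regularity we use is (3) and that $f$ is $C^2$ up to $M$. The only properties of the numbers $k,\ell$ that we use are $k,\ell\ge1$ and $k+\ell\ge N'$.

By Lemma 3, it suffices to find holomorphic $A$ and $q\not\equiv0$ near $0$ with $qf=A$ on $M$. This is immediate if $f$ is constant, or if the side given by Lemma 1 is $U^+$. So assume that $f$ is not constant and that this side is $U^-$.

### Step 1. The vectors $L_1f,\dots,L_nf$ have rank at least $\ell$ somewhere in $U^+$

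Put $\Lambda_{j\nu}=\bar L_\nu a_j$. On $M$ this matrix represents the Levi form up to a nonzero factor, because $\partial\rho([\bar L_\nu,L_j])=\rho_w\Lambda_{j\nu}$. We have $\bar L_\nu L_jf=\Lambda_{j\nu}f_w$. Applying $\bar L_\nu$ to $\langle L_jf,f\rangle=0$ gives
$$\langle L_jf,L_\nu f\rangle=-\langle f_w,f\rangle\,\Lambda_{j\nu}\quad\text{on }M. \tag{4}$$

Suppose that $\langle f_w,f\rangle\equiv0$ on $M$. Then all $L_jf$ vanish on $M$, hence so do all $\Lambda_{j\nu}f_w$, and hence so does $f_w$. This makes $f$ constant, a contradiction.

So the Gram matrix (4) has rank $\ell$ at some point of $M$. The claim follows by continuity.

### Step 2. A formula for $f$

The idea is that, by (3), at points of $M$ the vector $f$ is the point nearest the origin in the affine space through $f$ with directions $L^\alpha f$. We write this space as a graph.

For $1\le j\le k$, let $r_j$ be the maximal rank on $U^+$ of the family $\{L^\alpha f:1\le|\alpha|\le j\}$. Let $m$ be the least $j<k$ with $r_j=r_{j+1}$, and let $m=k$ if there is no such $j$. Put $r=r_m$.

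Choose operators $X_1,\dots,X_r$ among the $L^\alpha$ with $1\le|\alpha|\le m$, and after permuting components write $f=(g,h)\in\mathbb C^r\times\mathbb C^{N'-r}$, so that
$$\Delta=\det(X_1g,\dots,X_rg)\not\equiv0\quad\text{on }U^+ .$$

The function $\Delta$ is real-analytic on $U^+$, holomorphic in $w$, and continuous up to $M$. If it vanished on a nonempty open subset of $M$, then Schwarz reflection in $t$ would make it vanish on an open subset of $U^+$, hence identically. So $M_0=M\cap\{\Delta\ne0\}$ is dense in $M$. On $M_0$ the unit vector $f$ is orthogonal to $r$ independent vectors, so $r<N'$.

Where $\Delta\ne0$, define an $(N'-r)\times r$ matrix $B$ and a vector $c$ by
$$X_\nu h=B\,X_\nu g\quad(1\le\nu\le r),\qquad c=h-Bg. \tag{5}$$
Thus the span of $X_1f,\dots,X_rf$ is the graph of $B$. Both $B$ and $c$ are holomorphic in $w$ and continuous up to $M_0$.

On $M_0$, (3) gives $\langle X_\nu g,\,g+B^*h\rangle=0$ for every $\nu$. Hence $g=-B^*h$ and $c=(I+BB^*)h$. Since $I+BB^*$ is positive definite,
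$$h=(I+BB^*)^{-1}c,\qquad g=-B^*h\qquad\text{on }M_0. \tag{6}$$

### Step 3. $B^\sigma$ and $c^\sigma$ are holomorphic on a nonempty open subset of $U^-$

It suffices to treat $B$. Indeed, $L_jf$ lies in the graph of $B$ by the definition of $r$. So $L_jc=-(L_jB)g$, and (1) applies.

*Suppose $m<k$.* Since $r_{m+1}=r$, the vectors $L_jX_\nu f$ lie in the graph of $B$ on $U^+\cap\{\Delta\neq0\}$. Applying $L_j$ to $X_\nu h=BX_\nu g$ therefore gives $(L_jB)X_\nu g=0$ for all $\nu$. So $L_jB=0$, and $B^\sigma$ is holomorphic by (1).

*Suppose $m=k$.* By Step 1, $r\ge\ell+k-1\ge N'-1$, so $h$ is scalar. Since $g=-B^*h$ and $f\ne0$ on $M_0$, we have $h\ne0$ and $B^*=-g/h$ there. On a small polydisc about a point of $M_0$, we can therefore define a continuous map
$$v=\begin{cases}-g/h&\text{on }U^+\cup M,\\ (B^\sigma)^{\mathsf T}&\text{on }U^-\cup M.\end{cases}$$
It is holomorphic in $w$ off $M$, hence everywhere by Morera's theorem. It is holomorphic in all variables on the $U^+$ side.

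Shrink the $z$-radii so that, for an open set of values of $w$, the whole slice $\{w=\text{const}\}$ of the polydisc lies in $U^+$. The integral of $v\,dz_j$ over a triangle in the $z_j$-variable is holomorphic in $w$ and vanishes for those values. So it vanishes identically. By Morera's theorem, $v$ is holomorphic on the polydisc, which proves the claim.

### Step 4. Conclusion

By Cramer's rule, the entries of $B^\sigma$ and $c^\sigma$ are quotients of real-analytic functions on $U^-$, with denominator $\Delta^\sigma$. By Step 3 and Lemma 2 they are meromorphic on $U^-$. By Lemma 1 they extend near $0$ as quotients of holomorphic functions, with a common denominator $q_1\not\equiv0$. By continuity, these quotients equal $\bar B$ and $\bar c$ on $M_1=M_0\cap\{q_1\ne0\}$, which is open and dense in $M$ near $0$.

Formula (6) now expresses each component of $f$ on $M_1$ as a quotient $u/v$, where $u,v$ are real-analytic on a full neighborhood of $0$ in $M$ and $v\ne0$ on $M_1$. These quotients are CR. Lemma 2 gives holomorphic $A$ and $q\not\equiv0$ near $0$ with $qf=A$ on $M_1$, hence on $M$.

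By Lemma 3, $A/q$ is holomorphic near $0$. It equals $f$ on a dense subset of $M$ near $0$, so it extends $f$. ∎

## 5. Proof of Theorem 2

By (T), we may assume that $f$ is holomorphic on $U^+=\{\rho>0\}$ and $C^s$ up to $M$. We prove (3) for $k=2s-1$, after shrinking $U$. The argument of Section 4 then applies without change.

**An estimate.** For every bounded holomorphic function $u$ on $U^+$,
$$L^\beta u=O(\rho^{-|\beta|/2})\quad\text{near }0. \tag{7}$$

To see this, take $Z_0=(z_0,w_0)\in U^+$ near $0$ and put $\delta=\rho(Z_0)$. The equation $\theta(z,\bar z_0,w)=\theta(z_0,\bar z_0,w_0)$ defines a holomorphic graph $w=\eta(z)$ through $Z_0$, with $\eta_{z_j}=a_j(z,\bar z_0,\eta)$. Since $L_j$ does not differentiate $\bar z$, the chain rule gives
$$L^\beta u(Z_0)=\partial_z^\beta\big[u(z,\eta(z))\big]_{z=z_0}.$$
Since $L_j$ is tangent to $M$, we have $L_j\rho=O(\rho)$. Hence, uniformly in $Z_0$,
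$$\rho(z,\eta(z))=\delta+O\big(\delta|z-z_0|+|z-z_0|^2\big).$$
So the graph stays in $U^+$ over a ball about $z_0$ of radius comparable to $\sqrt\delta$. Cauchy's estimates on that ball give (7).

**Continuity.** Let $u=L^\alpha f$ with $|\alpha|\le2s-1$. We have $\partial_wL_j=(L_j+\partial_wa_j)\partial_w$, where $\partial_wa_j$ acts by multiplication. Therefore $\partial_w^su$ is a linear combination, with smooth coefficients, of terms $L^\beta\partial_w^\nu f$ with $|\beta|\le|\alpha|$ and $\nu\le s$. By (7), $\partial_w^su=O(\rho^{1/2-s})$.

The map $u$ is holomorphic in $w$, and $\rho(z,w+iy)=\rho(z,w)+y$. Integrating $s-1$ times in $y$ gives
$$\partial_wu=O(\rho^{-1/2}).$$
This bound is integrable in $y$. So the translates $u_\varepsilon(z,w)=u(z,w+i\varepsilon)$ converge uniformly on $U^+\cup M$ near $0$ as $\varepsilon\downarrow0$. Thus $u$ is continuous up to $M$.

**Orthogonality.** Let $u=L^\alpha f$ with $|\alpha|<2s-1$. On $M$,
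$$L_j(u_\varepsilon)-(L_ju)_\varepsilon=\big(a_j-(a_j)_\varepsilon\big)(\partial_wu)_\varepsilon=O(\varepsilon^{1/2}).$$
Since $f$ is CR, it follows that
$$L_j\langle u_\varepsilon,f\rangle=\langle L_j(u_\varepsilon),f\rangle\longrightarrow\langle L_ju,f\rangle$$
uniformly on $M$ near $0$. Hence $L_j\langle u,f\rangle=\langle L_ju,f\rangle$ in the sense of distributions on $M$. Starting from $\langle f,f\rangle=1$, induction on $|\alpha|$ gives (3). ∎

## Appendix. Proof of Lemma 1

Change coordinates holomorphically so that the Segre variety of $0$, namely $\{w/(2i)=\varphi(z,0,w/2)\}$, becomes $\{w=0\}$. Then $\varphi(z,0,0)=\varphi(0,\bar z,0)=0$, and still $d\varphi(0)=0$. By hypothesis, $\varphi(z,\bar z,0)\not\equiv0$. After a linear change of $z=(\zeta,z')\in\mathbb C\times\mathbb C^{n-1}$, its restriction to the $\zeta$-axis is $P(\zeta)+O(|\zeta|^{d+1})$, where
$$P(\zeta)=\sum_{0<j<d}p_j\zeta^j\bar\zeta^{\,d-j}$$
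is a nonzero real-valued polynomial.

Let $\psi(\lambda)=\lambda/(2-\lambda)=\sum_{\nu\ge1}2^{-\nu}\lambda^\nu$. For $0<j<d$, the mean $\gamma_j$ of $\psi^j\bar\psi^{\,d-j}$ over the unit circle is positive, by Parseval's formula. The mean of $P(e^{i\tau}\psi)$ is
$$\kappa=\sum_{0<j<d}p_j\gamma_je^{i(2j-d)\tau}.$$
This is a nonzero trigonometric polynomial in $\tau$, so we can fix a real $\tau$ with $\kappa\ne0$. Replacing $w$ by $-w$ if necessary, assume $\kappa>0$.

The Möbius map $e^{i\tau}\psi$ sends the unit disc onto a disc $D\ni0$. The harmonic extension of $P|_{\partial D}$ to $D$ is a polynomial, and its value at $0$ is $\kappa$. So there is a holomorphic polynomial $H$ with
$$H(0)=0,\qquad P-\operatorname{Im}H=\kappa\quad\text{on }\partial D.$$

Pull back by the map $(\zeta,z',w)\mapsto(\varepsilon\zeta,\ \varepsilon^dz',\ \varepsilon^d(w+H(\zeta)))$. Then $M$ becomes a graph $\operatorname{Im}w=\Phi_\varepsilon(\zeta,z',\operatorname{Re}w)$. Because $d\varphi(0)=0$, we have $\Phi_\varepsilon\to P-\operatorname{Im}H$ uniformly on compact sets as $\varepsilon\to0$. Fix $R>\max_{\bar D}|P-\operatorname{Im}H|$ and put
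$$G=\{|z'|<1,\ |\operatorname{Re}w|<1,\ -2R<\operatorname{Im}w<\kappa/2\},\qquad G_0=G\cap\{\operatorname{Im}w<-R\}.$$

For small $\varepsilon$, the set $D\times G$ is a neighborhood of $0$ contained in $U$. Its part below $M$ contains $D\times G_0$, and it contains $(D\setminus K)\times G$ for a sufficiently large closed concentric disc $K\subset D$. That part is connected, since each of its points can be moved down vertically into $D\times G_0$. By (L) and the identity theorem, every meromorphic function on it extends to $D\times G$. ∎
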